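\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{algorithm,algpseudocode}
\setlist[enumerate,1]{label=\textnormal{(\alph*)}}
\algnewcommand\Input{\item[\textbf{Input:}]}
\algnewcommand\Output{\item[\textbf{Output:}]}

\newcommand{\problem}[4]{\par\medskip\noindent
\begin{tabular}{@{}lp{0.82\textwidth}@{}}
\multicolumn{2}{@{}l}{#1}\\ Input:&#2\\ #3:&#4
\end{tabular}\par\medskip\noindent\ignorespaces}
\newcommand{\ptime}{\textnormal{P}}
\newcommand{\np}{\textnormal{NP}}
\newcommand{\pspace}{\textnormal{PSPACE}}
\newcommand{\smp}{\textnormal{SMP}}
\newcommand{\Left}{\textnormal{\textsc{Left}}}
\newcommand{\Right}{\textnormal{\textsc{Right}}}
\newcommand{\List}{\textnormal{\textsc{List}}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
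\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\gj}{\mathrel{\mathcal J}}
\newcommand{\gr}{\mathrel{\mathcal R}}
\newcommand{\gl}{\mathrel{\mathcal L}}
\newcommand{\gh}{\mathrel{\mathcal H}}
\newcommand{\jle}{\le_{\mathcal J}}
\newcommand{\jge}{\ge_{\mathcal J}}
\newcommand{\jgt}{>_{\mathcal J}}
\newcommand{\rle}{\le_{\mathcal R}}
\newcommand{\lle}{\le_{\mathcal L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{prb}[thm]{Problem}

\begin{document}
\title[The SMP for semigroups is in P or NP-hard]
{The subpower membership problem for a finite semigroup is in P or NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a fixed finite semigroup $S$, the subpower membership problem $\smp(S)$ is
to decide whether a tuple in $S^n$ is a product of given tuples. Steindl showed
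that for bands this problem is in \ptime{} or \np-complete. We prove that
$\smp(S)$ is in \ptime{} or \np-hard for every finite semigroup, with a decidable
criterion. For completely regular semigroups we obtain a \ptime/\np-complete
dichotomy, which answers a question of Steindl. We also establish the
\ptime/\np-complete/\pspace-complete trichotomy for all regular semigroups and
for all semigroups whose subgroups are solvable.
\end{abstract}
\maketitle

\section{Introduction}

For which semigroups can membership in a subsemigroup be tested efficiently?
For permutation groups there is a polynomial time algorithm \cite{FHL}, while
for transformation semigroups the problem is \pspace-complete \cite{Kozen}.
We study the version proposed by Willard, in which a finite semigroup $S$ is
fixed and the input lies in one of its direct powers.
\problem{$\smp(S)$}{$A\subseteq S^n$ and $b\in S^n$.}{Problem}{Does $b$ belong
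to the subsemigroup $\gen A$ generated by $A$?}
Bulatov, Kozik, Mayr, and Steindl \cite{BKMS} placed this \emph{subpower
membership problem} in \pspace{} and proved a \ptime/\np-complete dichotomy for
commutative semigroups. Steindl proved such a dichotomy for bands \cite{bands}
and for combinatorial Rees matrix semigroups \cite{pspace}. If an identity is
adjoined to the latter, \pspace-completeness appears as a third possibility
\cite{pspace}. Inverse semigroups, with inversion as an additional operation,
were classified in \cite{FSTW}.

Two problems are posed at the end of \cite{bands}; see also
\cite[Problems 6.1 and 6.2]{BKMS}. The first asks whether the \smp{} for
completely regular semigroups (unions of groups) is in \np{} and has a
\ptime/\np-complete dichotomy. The second asks for a
\ptime/\np-complete/\pspace-complete trichotomy for all finite semigroups.

Our main result separates the tractable from the hard cases without any
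hypothesis on the semigroup.

\begin{thm}\label{thm:main}
For every finite semigroup $S$, the problem $\smp(S)$ is in \ptime{} or
\np-hard. A valid alternative can be computed from the multiplication table
of $S$.
\end{thm}

Combined with a new upper bound, this solves the first problem.

\begin{thm}\label{thm:cr}
For every finite completely regular semigroup $S$, the problem $\smp(S)$ is in
\ptime{} or \np-complete.
\end{thm}

An element $s$ is \emph{regular} if $s\in sSs$, and a \emph{group element} if it
lies in a subgroup. The class of finite semigroups in which all regular
elements are group elements is denoted by $\DS$. The \emph{local monoids} of $S$
are the subsemigroups $eSe$ for idempotents $e$. We solve the second problem for
two large classes.

\begin{thm}\label{thm:tri}
Let $S$ be a finite semigroup that is regular or has only solvable subgroups.
If all local monoids of $S$ are in $\DS$, then $\smp(S)$ is in \ptime{} or
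\np-complete. Otherwise it is \pspace-complete.
\end{thm}

The three theorems are proved in Section~\ref{sec:proof}. We do not obtain the
trichotomy for all finite semigroups. What is missing is membership in \np{}
for certain nonregular semigroups with a nonsolvable subgroup. In
Section~\ref{sec:open} we reduce this to a question on finite simple groups.

Two hardness results of Steindl are used as they stand.

\begin{thm}[{\cite[Theorems 1.1 and 1.4]{pspace}}]\label{thm:steindl}
Let $s$ be an element of a finite semigroup $S$ that is not a group element.
\begin{enumerate}
\item If $rs=st=s$ for some $r,t\in S$, then $\smp(S)$ is \np-hard.
\item If $sts=s$, $se=s$, and $te=t$ for some $t,e\in S$, then $\smp(S)$ is
\pspace-complete.
\end{enumerate}
\end{thm}

Our greedy extension of a prefix and condition \eqref{Lam} generalize the
algorithms and the quasiidentity $\lambda$ of \cite{bands}. Several of our
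reductions adapt those of \cite{bands,pspace}. The alternative for groups in
Lemmas~\ref{lma:groupalg} and~\ref{lma:Mhard} is a form of the results of Feder
and Vardi \cite{FV} and Feder \cite{Feder} on near subgroups. The closest
earlier upper bound is due to Fleischer and Kufleitner \cite{FK}. They
constructed short straight-line programs for monoids in the subclass
$\mathbf{DO}$ of $\DS$, even if the monoids are part of the input, and
conjectured membership in \np{} for all of $\DS$. For fixed monoids,
Section~\ref{sec:np} confirms this in the completely regular case and in the
case of solvable subgroups.

\section{Semigroups and their subgroups}

Throughout, $S$ is a fixed semigroup with $N\ge2$ elements, $E$ is its set of
idempotents, and $\omega:=N!$. Thus $s^\omega$ is idempotent, and
$s^{-1}:=s^{2\omega-1}$ is the group inverse of a group element $s$. We use the
usual notation for Green's relations, their preorders, and their classes
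$L_s,R_s,H_s$ \cite{Howie}. The $i$th coordinate of a tuple $a$ is $a(i)$.
Generators are also called \emph{letters}, and a word is often identified with
its value. A \emph{straight-line program} (SLP) is a sequence of words, each of
which is a letter or is specified as the concatenation of two earlier words.
Hardness refers to polynomial time many-one reductions.

The following facts and their left-right duals are standard; see \cite{Howie}
and \cite[Section 8.1]{Almeida}. We use (a) and (d) without comment.

\begin{lma}\label{lma:basic}
\begin{enumerate}
\item If $s\rle t$ and $s\gj t$, then $s\gr t$.
\item Let $s_1,\dots,s_N\in S$ generate $T$. Then $s_1\cdots s_N\in TeT$ for some
idempotent $e\in T$.
\item If $S\in\DS$ and $r$ is regular, then $\{s\mid s\jge r\}$ is a subsemigroup.
\item Let $S$ be completely regular. Then $S/{\gj}$ is a semilattice and each
$\gj$-class is completely simple. If $s\jle t$, then $st\gr s$. We have
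$s\rle t$ if and only if $t^\omega s=s$. Right multiplication by $g$ permutes
each $\gh$-class in $L_g$, and fixes $L_g$ pointwise if $g$ is idempotent.
\end{enumerate}
\end{lma}

We also use Sims' algorithm \cite{FHL}. Given generators of a subgroup $H$ of a
product of $n$ groups of bounded order, it computes in polynomial time the
subgroups of $H$ that are trivial in the first $i$ coordinates, and an SLP for
any given element of $H$.

A subgroup of $\gen A$ does not come with generators. The aim of this section
is to find them by linear algebra. Let $G_1,\dots,G_n$ be groups of order at
most $N$. A function from a subset of $\prod G_i$ to $\F_p$ has \emph{degree at
most $d$} if it is a sum of functions each of which depends on at most $d$
coordinates.

\begin{lma}\label{lma:hom}
For $H\le\prod G_i$, every homomorphism $\chi\colon H\to(\F_p,+)$ has degree at
most $N^N$.
\end{lma}

\begin{proof}
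Let $P$ be a Sylow $p$-subgroup of $H$, let $P_i$ be its $i$th projection, and
let $U:=\prod P_i$. We first construct $F\colon U\to\F_p$ of degree at most
$N^N$ such that
\begin{equation}\label{eq:equiv}
F(zy)=F(z)+\chi(y)\qquad\text{for } z\in U,\ y\in P.
\end{equation}
Choose subnormal series $P_i=P_{i,0}\ge\dots\ge P_{i,N}=1$ with factors of order
$1$ or $p$. Choose homomorphisms $\xi_{i,s}\colon P_{i,s}\to\F_p$ with kernel
$P_{i,s+1}$. Using coset representatives, extend them to $P_i$ so that
$\xi_{i,s}(zy)=\xi_{i,s}(z)+\xi_{i,s}(y)$ for $y\in P_{i,s}$. We regard
$\xi_{i,s}$ as a function on $U$. For $0\le s<N$, the map $(\xi_{i,s})_i$ sends
$P\cap\prod_iP_{i,s}$ onto a subspace of $\F_p^n$. Lift a reduced echelon basis
of this subspace to elements $g_{s,j}$ of $P\cap\prod_iP_{i,s}$, where $j$ runs
through the set $I_s$ of pivot positions.

For $z\in U$ define $z_0:=z$ and
\[
x_{s,j}:=\xi_{j,s}(z_s)\in\{0,\dots,p-1\},\qquad
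z_{s+1}:=z_s\prod_{j\in I_s}g_{s,j}^{-x_{s,j}}.
\]
Then $z_N\in zP$, and $\xi_{j,s}(z_N)=0$ for all $s$ and $j\in I_s$. No other
element $z_Ny$ of $zP$ has this property, as one sees by considering the largest
$s$ with $y\in\prod_iP_{i,s}$. So $z_N$ depends only on $zP$, and
\[
F(z):=\chi(z_N^{-1}z)=\sum_{s,j}x_{s,j}\,\chi(g_{s,j})
\]
satisfies \eqref{eq:equiv}.

We claim that every function of one coordinate of $z_s$ has degree at most $N^s$
in $z$. We have $z_{s+1}(i)=z_s(i)y_1\cdots y_r$, where each $y_j\in P_i$ depends
on one coordinate of $z_s$. The augmentation ideal of $\F_p[P_i]$ is nilpotent
and has dimension less than $N$. So in the expansion of $\prod(1+(y_j-1))$ only
terms with fewer than $N$ factors $y_j-1$ survive. Hence every function of
$z_{s+1}(i)$ is a sum of products of at most $N$ functions of single coordinates
of $z_s$. The claim follows by induction, and it gives the bound for $F$.

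Now choose maps $\rho_i\colon G_i\to P_i$ with $\rho_i(xy)=\rho_i(x)y$ for
$y\in P_i$. The function $\gamma(x):=F(\rho_1(x(1)),\dots,\rho_n(x(n)))$ on $H$
has degree at most $N^N$. By \eqref{eq:equiv}, $\gamma-\chi$ is constant on each
coset $xP$. Let $X$ be a transversal of these cosets. Then
$\sum_{x\in X}(\gamma-\chi)(gx)$ does not depend on $g\in H$. Thus
$|X|\chi(g)$ and $\sum_{x\in X}\gamma(gx)$ differ by a constant. As $p$ does not
divide $|X|$, the lemma follows.
\end{proof}

\begin{lma}\label{lma:sep}
If $K<H\le\prod G_i$, then for some prime $p\le N$ there is a nonzero function
$f\colon H\to\F_p$ of degree at most $N^N+2$ that vanishes on $K$.
\end{lma}

\begin{proof}
We may assume that $K$ is maximal. Let $M_i\le H$ be the kernel of the $i$th
projection, and let bars denote images modulo the core of $K$. Every minimal
normal subgroup $\bar X$ of $\bar H$ is centralized by some $\bar M_i$.
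Otherwise $\bar X=[\bar X,\bar M_1,\dots,\bar M_n]$, whereas
$[X,M_1,\dots,M_n]\le\bigcap M_i=1$.

By Baer's theorem \cite[Theorem A.15.2]{DH}, $\bar H$ has at most two minimal
normal subgroups, and the intersection of their centralizers is trivial or
elementary abelian. So there are $i,j$ such that $M:=M_i\cap M_j$ has trivial or
elementary abelian image. If $M\le K$, then membership in $K$ depends only on
the coordinates $i,j$, and we take the indicator function of $H\setminus K$.
Otherwise $KM=H$, and there is a nonzero homomorphism $\chi\colon M\to\F_p$ that
vanishes on $K\cap M$. For $h\in H$ choose $r(h)\in K\cap hM$ depending only on
$h(i)$ and $h(j)$. Then $f(h):=\chi(r(h)^{-1}h)$ vanishes on $K$ and equals
$\chi$ on $M$. Lemma~\ref{lma:hom} bounds its degree.
\end{proof}

In a directed graph with edge labels in $S^n$, the label of a path is the
product of the labels of its edges. Paths may repeat edges.

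\begin{lma}\label{lma:gens}
Let $T$ be the semigroup of labels of the nonempty closed paths at a vertex $v$
of such a graph. Let $e\in T$ be an idempotent with $eTe\subseteq H_e$. In
polynomial time one can list closed paths $w$ at $v$ such that the elements
$ewe$ generate the group $eTe$.
\end{lma}

\begin{proof}
We use the basis construction for weighted automata \cite{Sch}. For a prime
$p\le N$ and $u\in S^n$, let $V_p(u)$ be the $0$-$1$ vector over $\F_p$ that
records which assignments to at most $N^N+2$ coordinates agree with $u$. It has
polynomial length, and $V_p(ua)$ is a linear function of $V_p(u)$ for fixed $a$.
Start with the edges leaving $v$. Extend a listed path by an edge whenever this
enlarges the span of the vectors of the listed paths with the same endpoint.
This stops after polynomially many steps. By induction on the length of a path,
the listed closed paths then span $V_p(T)$.

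Do this for all $p\le N$, and let $K$ be the group generated by the resulting
elements $ewe$. If $K\ne eTe$, take $f$ from Lemma~\ref{lma:sep}. Then $f(eue)$
is linear in $V_p(u)$ and vanishes on the listed closed paths. So it vanishes on
$T$, a contradiction.
\end{proof}

For a graph with one vertex, this lemma applies to $T=\gen A$.

\section{Membership in NP}\label{sec:np}

To show that $\smp(S)$ is in \np, it suffices to find an SLP of polynomial size
for every element of $\gen A$. For each word $v$ of length $N$ over $A$,
Lemma~\ref{lma:basic}(b) gives a factorization $v=v'e_vv''$ in $S^n$ with $e_v$
idempotent. Let $\Gamma$ have these words as vertices and, for all $u,v$, an
edge from $u$ to $v$ with label $e_uu''v'e_v$. If the path $v_0,\dots,v_m$ has
label $t$, then $v_0\cdots v_m=v_0'tv_m''$. Every long word is such a product
followed by fewer than $N$ letters. Thus it suffices to replace each path by one
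with the same endpoints and label that has an SLP of polynomial size. Note that
closed paths at $v$ have labels in $e_vS^ne_v$.

\begin{thm}\label{thm:npcr}
If all local monoids of $S$ are completely regular, then $\smp(S)$ is in \np.
\end{thm}

\begin{proof}
The \emph{depth} of $s\in S$ is the largest size of a strict $\gj$-chain with
least element $s$. We prove the following by induction on $h\le N$, with a
polynomial that depends on $h$. Let the label of a path $\pi$ have depth at most
$h$ in all coordinates from a set $I$. Then some path with the same endpoints,
the same label on $I$, and no new edges has an SLP of polynomial size.

For $h=0$ the set $I$ is empty and a shortest path will do. Let $h\ge1$, and
restrict all labels to $I$. Cutting at last visits to vertices splits $\pi$ into
polynomially many edges and closed paths. So we may assume that $\pi$ is closed
at $v$. Its label $t$ is a group element. Let $\Delta$ be the graph formed by
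the edges of $\pi$. We claim that
\begin{equation}\label{eq:content}
t\sigma\gr t\quad\text{for every path $\sigma$ in $\Delta$ starting at $v$.}
\end{equation}
Assume this for a path $\sigma$, possibly empty, that ends at $u$. Let
$\varepsilon$ be an edge of $\Delta$ leaving $u$, and write
$\pi=\alpha\varepsilon\beta$. Since $t\sigma$ is regular, we have
$t\sigma zt\sigma=t\sigma$ for some $z$. Put $f:=e_uzt\sigma$. Then
$t\sigma f=t\sigma$ and $f\gj t\gj t^2\jle\varepsilon\beta\alpha$. Both $f$ and
$\varepsilon\beta\alpha$ lie in the completely regular local monoid at $e_u$.
Hence $f\varepsilon\beta\alpha\gr f$, and so $t\sigma\varepsilon\gr t\sigma$.
This proves \eqref{eq:content}.

For each $i\in I$ mark the last edge of the shortest initial segment of $\pi$
whose label is $\gj$-equivalent to $t(i)$ in coordinate $i$. At most $n+1$
unmarked segments remain. Each has depth less than $h$ in all coordinates whose
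mark comes later. Replace it by induction, preserving these coordinates. We
obtain a closed path $x$ in $\Delta$ with $x\rle t$. By \eqref{eq:content},
$x\gr t$. Marking terminal segments instead gives a closed path $y\gl t$. Thus
$e:=(xy)^\omega=t^\omega$ has a short SLP. By \eqref{eq:content},
Lemma~\ref{lma:gens} applies to $\Delta$ and $e$. Sims' algorithm now yields a
short SLP for $t=ete$.
\end{proof}

The \emph{ordered Davenport constant} $D(G)$ of a finite group $G$ is the least
$m$ such that every sequence of $m$ elements has a nonempty subsequence whose
product, in the given order, is $1$. For a normal subgroup $K$, cutting a
sequence into blocks shows that $D(G)\le D(K)D(G/K)$. Moreover
$D(\Z_p^n)=n(p-1)+1$ by \cite{Olson}. Hence $D(G^n)$ is polynomially bounded in
$n$ if $G$ is solvable.

\begin{thm}\label{thm:npsolv}
Let all local monoids of $S$ be in $\DS$, and let $G$ be the direct product of
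the maximal subgroups of $S$. If $D(G^n)$ is polynomially bounded, then every
element of $\gen A$ is a product of polynomially many letters. In particular
$\smp(S)$ is in \np.
\end{thm}

\begin{proof}
Let $q_0:=2$ and $q_h:=D(G^n)(2Nn+1)(q_{h-1}+1)$. Let $w$ be a word over $S^n$ of
length at least $q_h$. Suppose that, for each $i$ in a set $I$, the $i$th
coordinates of its letters generate a semigroup $M_i\in\DS$ with $|M_i|\le h$.
We claim that
\begin{equation}\label{eq:short}
\text{some proper nonempty subsequence of $w$ has the same value on $I$.}
\end{equation}
This is trivial for $h=0$. Let $h\ge1$. Call a factor of $w$ \emph{$i$-full} if
its letters generate $M_i$ in coordinate $i$. A product of $N$ such factors lies
in the minimal ideal $K_i$ of $M_i$. Indeed, by Lemma~\ref{lma:basic}(b) it lies
below an idempotent that is below all letters of an $i$-full factor, and by
Lemma~\ref{lma:basic}(c) this idempotent is in $K_i$.

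Cut $w$ into $D(G^n)$ blocks $u_j$ of length at least $(2Nn+1)(q_{h-1}+1)$. Fix a
block $u$. For each $i\in I$, split off shortest $i$-full factors from the left,
at most $N$ times, and mark their last letters. Proceed symmetrically from the
right. Some factor $v$ of length $q_{h-1}$ contains no mark. By induction,
replace $v$ by a proper nonempty subsequence with the same value in all
coordinates $i\in I$ for which $v$ is not $i$-full. Call the new block $u'$. If
$v$ is $i$-full, then it is preceded and followed in $u$ by $N$ factors that are
$i$-full. So for every $i\in I$, the elements $u(i)$ and $u'(i)$ are equal or are
$\gh$-equivalent elements of $K_i$.

Let $w_J$ arise from $w$ by replacing $u_j$ by $u_j'$ for $j\in J$. Consider one
coordinate $i\in I$. If $u_j\ne u_j'$ there, then $u_1\cdots u_j$ and
$u_1\cdots u_{j-1}u_j'$ are $\gh$-equivalent and lie in the $\gr$-class of $w$ in
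$K_i$. So the second is $g_j$ times the first for some $g_j$ in the maximal
subgroup of $K_i$ containing $w$. If $u_j=u_j'$, let $g_j:=1$. For $j=\min J$ we
get $w_J=g_jw_{J\setminus\{j\}}$. Hence $w_J=(\prod_{j\in J}g_j)w$, with the
factors in increasing order. By the definition of $D(G^n)$, some nonempty $J$
makes this product trivial in all coordinates at once. This proves
\eqref{eq:short}.

If a path in $\Gamma$ visits a vertex more than $q_N$ times, apply
\eqref{eq:short} to the labels of the closed paths between consecutive visits.
Some of these can be deleted. So a shortest path with given endpoints and label
has at most $|A|^Nq_N$ edges.
\end{proof}

\section{Lists}\label{sec:lists}

In this section and the next, $C$ is a finite completely regular semigroup. We
replace the target tuple by a product of subsets of $C$, called \emph{lists}.
This gives a class of problems that is closed under the recursion we need.

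\begin{dfn}
A \emph{left family} is a set $\Y$ of nonempty lists, each $Y\in\Y$ contained in
an $\gl$-class $L(Y)$, such that the following hold for all $Y\in\Y$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $Yg\in\Y$ for all $g\in L(Y)$.
\item\label{F2} If $g\in C$ and $Y\cap gC\ne\varnothing$, then some $Y^*\in\Y$
satisfies $g^{-1}(Y\cap gC)\subseteq Y^*$ and $gY^*\subseteq Y$.
\end{enumerate}
\end{dfn}

Note that $L(Y^*)=L(Y)$. With a left family we associate the following problem.
\problem{$\Left(\Y)$}{$A\subseteq C^n$, lists $Y_1,\dots,Y_n\in\Y$, and $e\in A$
with $e(i)\in L(Y_i)$ for all $i$.}{Output}{An SLP for an element of
$\gen A\cap\prod Y_i$, or false if there is none.}
Elements of this intersection are called \emph{solutions}, and hardness refers
to their existence. Letters that are not $\jge e$ occur in no solution, so we
always delete them. \emph{Right families} and $\Right(\Y)$ are defined dually.
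All statements below have duals.

For $Y\in\Y$ and $g,a\in C$ with $g\jgt L(Y)$ let
\[
Y[g,a]:=\{u\in R_g\mid Y\cap guaC\ne\varnothing\}.
\]
The nonempty sets of this form make up the \emph{derived family} $\Y'$.

\begin{lma}
If $\Y$ is a left family, then $\Y'$ is a right family.
\end{lma}

\begin{proof}
For $h\in R_g$ we have $hY[g,a]=Y[gh^{-1},a]$. If $Y[g,a]$ meets $Cs$, then
$s\jge g$ and $Y[g,sa]=\{u\in R_g\mid us\in Y[g,a]\}$. This list satisfies the
dual of \ref{F2}.
\end{proof}

Derivation moves strictly upward in the $\gj$-order. So the sequence
$\Y,\Y',\Y'',\dots$ reaches the empty family after at most $|C|$ steps.

Tractability depends on two conditions. The first requires, for all $Y\in\Y$,
all $z\in Y$, and all idempotents $l,x\in C$, that
\begin{equation}\label{Lam}\tag{$\Lambda$}
lx=x\ \ \&\ \ lz=z\ \ \&\ \ Y\cap xC\ne\varnothing
\quad\longrightarrow\quad(xz)^\omega z\in Y.
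\end{equation}
The second requires a group word $m(x,y,z)$ such that, for every $\gh$-class $G$
of $C$,
\begin{equation}\label{M}\tag{M}
\begin{gathered}
m(x,x,y)=m(y,x,x)=y\ \text{ holds in $G$, and}\\
Y\cap G\text{ is closed under $m$ for all }Y\in\Y.
\end{gathered}
\end{equation}
On an abelian subgroup such a word equals $xy^{-1}z$.

\begin{dfn}
The empty family is \emph{tame}. A nonempty left family $\Y$ is tame if it
satisfies \eqref{Lam} and \eqref{M} and if $\Y'$ is tame. For right families the
definition is dual.
\end{dfn}

\begin{lma}\label{lma:groupalg}
Let $\Y$ satisfy \eqref{M}. Given generators of a subgroup $H$ of $C^n$ and
$Y_1,\dots,Y_n\in\Y$, one can find in polynomial time an SLP for an element of
$H\cap\prod Y_i$, or decide that there is none.
\end{lma}

\begin{proof}
Embed all $\gh$-classes in their direct product $G$, so that $H\le G^n$ and $m$
is a Mal'cev operation on $G$. A \emph{compact representation} of an $m$-closed
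set $R\subseteq G^n$ lists, for every triple $(i,a,b)$ for which this is
possible, two tuples of $R$ that agree before coordinate $i$ and have the values
$a,b$ there. Sims' algorithm gives such a representation of $H$. From a compact
representation of $R$, the algorithm of Bulatov and Dalmau \cite{BD} computes in
polynomial time one of $\{r\in R\mid r(i)\in Z\}$, for any $m$-closed
$Z\subseteq G$. Apply it once for each coordinate. If a tuple remains, Sims'
algorithm gives an SLP for it.
\end{proof}

Given lists $Y_1,\dots,Y_n$ and an idempotent $l\in C^n$, call $u\in C^n$
\emph{viable} if $lu=u$ and $Y_i\cap u(i)C\ne\varnothing$ for all $i$. All
elements of $\gen A$ computed below are stored together with SLPs.

\begin{algorithm}
\caption{Finds a $\gj$-least viable element.}\label{alg:prefix}
\begin{algorithmic}[1]
\Input $Y_1,\dots,Y_n\in\Y$, a set $A\subseteq C^n$ with $a(i)\jge L(Y_i)$ for
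all $a\in A$ and all $i$, and a viable idempotent $l\in\gen A$.
\Output A viable idempotent $x\in\gen A$ with $x\jle z$ for all viable
$z\in\gen A$.
\State $x:=l$
\Loop
\State $B:=\{a\in A\mid a\jge x\}$
\State find $a\in A\setminus B$ and $u\in\gen B$ such that $xua$ is viable
\label{line:find}
\State \Return $x$ if there are none
\State $x:=(xua)^\omega$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{lma}\label{lma:prefix}
If $\Y$ satisfies \eqref{Lam} and $\Right(\Y')$ is solvable in polynomial time,
then Algorithm~\ref{alg:prefix} is correct and runs in polynomial time.
\end{lma}

\begin{proof}
\emph{Correctness.} The element $x$ is always a viable idempotent, and
$x\in\gen B$. Let $z\in\gen A$ be viable. In each coordinate apply \eqref{Lam}
to $l$, $x$, and an element of $Y_i\cap z(i)C$. This shows that $xz$ is viable.
If $z\not\jge x$, then a word for $z$ contains a letter outside $B$. Let $a$ be
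the first such letter and $w$ the prefix before it. Then $xwa$ is viable, so
line~\ref{line:find} succeeds with $u:=xw$.

\emph{Complexity.} Each iteration lowers $x$ strictly in the $\gj$-order, so
there are at most $n|C|$ iterations. Fix $a\in A\setminus B$ and let
$I:=\{i\mid x(i)\jgt L(Y_i)\}$. For $i\notin I$ we have $xua(i)\gr x(i)$ for all
$u\in\gen B$, so these coordinates impose no condition. For $i\in I$ the
condition is $xu(i)\in Y_i[x(i),a(i)]$. Unless one of these lists is empty, this
is an instance of $\Right(\Y')$ on the coordinates $I$, with letters
$B\cup\{x\}$ and distinguished letter $x$. Evaluating the resulting SLP in all
coordinates gives $u$.
\end{proof}

\begin{thm}\label{thm:tame}
If $\Y$ is tame, then $\Left(\Y)$ is solvable in polynomial time, and
Algorithm~\ref{alg:prefix} is correct and runs in polynomial time.
\end{thm}

\begin{proof}
By induction along the derived families, $\Right(\Y')$ is solvable in polynomial
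time. So Lemma~\ref{lma:prefix} applies. Consider an instance of $\Left(\Y)$.
For each $a\in A$ such that $l:=a^\omega$ is viable, compute $x$ by
Algorithm~\ref{alg:prefix} and put $f:=(xe)^\omega$. Compute generators of the
group $f\gen Af$ by Lemma~\ref{lma:gens}, and search it for a solution by
Lemma~\ref{lma:groupalg}.

Suppose there is a solution $z$, and let $a$ be its first letter. Then $z$ is
viable, so $x\gj z$. By \eqref{Lam}, $(xz)^\omega z$ is a solution. It lies in
$R_x\cap L_e=H_f$ and hence in $f\gen Af$. So the search succeeds.
\end{proof}

\section{NP-hardness}\label{sec:hard}

We show that $\Left(\Y)$ is \np-hard for every left family that is not tame.

\begin{lma}\label{lma:Mhard}
If $\Y$ does not satisfy \eqref{M}, then $\Left(\Y)$ is \np-hard.
\end{lma}

\begin{proof}
The \emph{weight} of a variable in a group word is its exponent sum modulo
$\omega$. Let $W$ be the set of group words of total weight $1$ under which all
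sets $Y\cap G$ in \eqref{M} are closed. It contains the variables and is closed
under substitution. We claim that for some prime $p\mid\omega$,
\begin{equation}\label{eq:prime}
\text{each word in $W$ has exactly one weight that is not divisible by $p$.}
\end{equation}
Suppose not. Substituting copies of one word, on disjoint variables, into
another multiplies the numbers of such weights. So some word in $W$ has at least
$2\omega^3$ of them for every $p\mid\omega$. For each $p$, one such weight occurs
at least $2\omega^2$ times, and these weights generate $\Z_\omega$. Hence there
are two disjoint sets of variables of total weight $1$ each. Replace the
variables in these sets by $x$ and $z$, respectively, and all others by $1$. The
resulting word $w(x,z)$ satisfies $w(x,1)=x$ and $w(1,z)=z$ in every $G$. It
preserves each $Y\cap G$ that contains the identity of $G$. By \ref{F1}, the
word $w(xy^{-1},zy^{-1})y$ witnesses \eqref{M}. This contradiction proves
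\eqref{eq:prime}.

We reduce from positive 1-in-3 SAT \cite{Schaefer}. Let $k$ triples of variables
be given. Let $F$ be the free group of rank $3$ in the variety generated by
$\Z_\omega$ and the subgroups of $C$. It is finite, and weights are defined on
it. Consider the assignments of values in $\Z_\omega$ to the variables under
which each triple has sum $1$. We may assume that one exists. Let $Q$ consist of
those $(w_1,\dots,w_k)\in F^k$ whose weights are the values of the $k$ triples
under such an assignment. By \eqref{eq:prime} and reduction modulo $p$, the
formula is satisfiable if and only if some element of $Q$ has all entries in $W$.

The set $Q$ is a coset $H\gamma$. We find $\gamma$ and generators of $H$ by
solving linear equations over $\Z_\omega$. Introduce a coordinate for each
$(j,Y,G,a,b,c)$ with $j\le k$ and $a,b,c\in Y\cap G$. Let the homomorphism
$\varphi$ send $(w_1,\dots,w_k)$ to $w_j(a,b,c)$ in this coordinate. As letters
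take generators of $\varphi(H)$. In coordinate $i$ take the list
$Y\varphi(\gamma)(i)^{-1}$, which is in $\Y$ by \ref{F1}. This instance has a
solution if and only if some element of $Q$ has all entries in $W$.
\end{proof}

The remaining reductions start from SAT. The literals of the $j$th variable,
$1\le j\le k$, are represented by letters $a_j^0,a_j^1$. We specify a coordinate
by its list and by the value of every letter in it.

\begin{lma}\label{lma:Lhard}
If $\Y$ satisfies \eqref{M} but not \eqref{Lam}, then $\Left(\Y)$ is \np-hard.
\end{lma}

\begin{proof}
Let $Y,l,x,z$ violate \eqref{Lam}, chosen with $Y\cap H_{xz}\ne\varnothing$ if
possible. Replace $Y$ by $Yz^{-1}$. The idempotents $f:=z^\omega$ and
$f':=(xz)^\omega$ of $L(Y)$ now satisfy $f\in Y$ and $f'\notin Y$.

Besides the literals we use a letter $t$, and in Case~1 letters $b_1,\dots,b_k$.
Each clause gets a coordinate with list $Y$. There its literals have the value
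$f$, the other literals $l$, and all remaining letters $f'$. In all coordinates
$t$ will have a value in $L(Y)$, and $l$ will be a left identity for all values.
So we may append $t^\omega$ to any solution and then ignore the factors $l$.
Call a literal \emph{chosen} in a word if it occurs before all nonliteral
letters. A clause coordinate is satisfied if and only if a literal of that
clause is chosen. We add coordinates that allow any choice of one literal per
variable, but forbid choosing both $a_j^0$ and $a_j^1$.

\emph{Case 1: $f'c\in Y$ for some $c\in H_f$.} For each $j$ add two coordinates:
\[
\begin{array}{c|ccccc}
\text{list}&a_j^0&a_j^1&\text{other literals}&b_j&\text{other letters}\\\hline
Y&f'&l&l&c&f\\
Yc^{-1}&l&f'&l&c^{-1}&f
\end{array}
\]
If only $a_j^0$ is chosen, they are satisfied by using $b_j$ once. If only
$a_j^1$ is chosen, they are satisfied by omitting $b_j$. Suppose both are chosen
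and $b_j$ occurs $\nu$ times. Then $Y$ contains $(f'c)^\nu$ and $(f'c)^{1-\nu}$,
as well as $f'c$. Applying $m$ in the cyclic group generated by $f'c$ gives
$f'\in Y$, a contradiction.

\emph{Case 2: $Y\cap H_{f'}=\varnothing$.} Pick $v\in Y\cap xC$. Then $fv\in Y$.
Otherwise $Y,l,f,v$ would violate \eqref{Lam} with $f\in Y\cap H_{fv}$, against
our choice. For each $j$ and $\varepsilon\in\{0,1\}$ add a coordinate with list
$Y$ and values
\[
a_j^\varepsilon\mapsto x,\qquad a_j^{1-\varepsilon}\mapsto f,\qquad
t\mapsto v,\qquad\text{other letters}\mapsto l.
\]
One literal per variable followed by $t$ gives $xv=v$ or $fv$, both in $Y$. If
$a_j^0$ and $a_j^1$ are both chosen, then one of the two coordinates has a value
in $xfC\cap L(Y)=H_{f'}$, which is not in $Y$.
\end{proof}

\begin{lma}\label{lma:transfer}
$\Right(\Y')$ reduces to $\Left(\Y)$.
\end{lma}

\begin{proof}
Take an instance with letters $B$, distinguished letter $e$, and lists
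$Y_i[g(i),a(i)]$ for $1\le i\le n$. Replacing $g$ by $ge^\omega$ does not change
the lists, so assume $ge^\omega=g$. Let $Y_i^*$ be given by \ref{F2} for $Y_i$
and $g(i)$, and fix $y\in\prod L(Y_i)$. The new instance has the lists $Y_i^*$.
Its letters are those of $B$, the distinguished letter $ay$, and a letter
$c_{i,s}$ for each $i$ and $s\in L(Y_i)$. The letter $c_{i,s}$ equals $a(i)s$ in
coordinate $i$ and agrees with $a$ elsewhere.

Let $u$ solve the old instance. In coordinate $i$ the set $guaC$ meets $Y_i$, so
$uaC$ meets $Y_i^*$. In this coordinate
\[
u\,c_{1,s_1}\cdots c_{n,s_n}\,ay=(ua^i)\,s_i\,(a^{n-i+1}y).
\]
The first factor is $\gr$-equivalent to $ua$, and the last lies in $L(Y_i)$. As
$s_i$ varies, the product therefore takes every value in $uaC\cap L(Y_i)$. So
suitable $s_1,\dots,s_n$ give a solution.

Conversely let $w$ solve the new instance. Since $e(i)\jgt L(Y_i)$, the word $w$
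contains a new letter. Let $u$ be the possibly empty prefix before the first
one. In each coordinate $gw\in Y_i\cap guaC$. As $ge^\omega=g$, the element
$e^\omega u$ solves the old instance.
\end{proof}

Induction along the derived families now gives the following.

\begin{thm}\label{thm:wild}
If a left family $\Y$ is not tame, then $\Left(\Y)$ is \np-hard.
\end{thm}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:cr}, and \ref{thm:tri}}
\label{sec:proof}

We return to an arbitrary finite semigroup $S$ and translate $\smp(S)$ into a
problem on lists in a completely regular semigroup.

\begin{lma}\label{lma:necessary}
$\smp(S)$ is \np-hard unless the following hold.
\begin{enumerate}
\item All elements of $ESE$ are group elements.
\item $gstg\lle gtg$ and $gtsg\rle gtg$ for all $g\in E$ and $s,t\in S^1$.
\end{enumerate}
\end{lma}

\begin{proof}
Theorem~\ref{thm:steindl}(a) covers the failure of (a), so assume (a). Then the
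local monoids are completely regular. Also $S\in\DS$, because regular elements
lie in $ESE$.

By duality we may suppose $b:=gstg\not\lle gtg$. Lemma~\ref{lma:basic}(c) gives
$b\jle gtg$. So $q:=b^\omega$ and $p:=(b\,gtg)^\omega$ are distinct
$\gr$-equivalent idempotents of $gSg$. A word in $g,p,q$ equals $q$ if and only
if it has a last letter different from $g$ and this letter is $q$.

We reduce from SAT. Let $T_0:=\{a_0\}$ and $T_j:=\{a_j^0,a_j^1\}$. We use the
following coordinates, in which all letters not mentioned have the value $g$.
\begin{enumerate}[label=(\arabic*)]
\item For $1\le j\le k$: $T_{j-1}\mapsto p$, $T_j\mapsto q$, with target $q$.
\item For $1\le j\le k$: $T_{j-1}\mapsto gs$, $T_j\mapsto tg$, with target $b$.
\item For each clause: $a_0\mapsto p$, its literals $\mapsto q$, with target $q$.
\end{enumerate}
A satisfying assignment gives the solution
$a_0a_1^{\varepsilon_1}\cdots a_k^{\varepsilon_k}$. Conversely consider any
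solution. By (1), $T_j$ occurs, and no letter of $T_{j-1}$ follows its last
occurrence. By (2), this occurrence is immediately preceded by a letter of
$T_{j-1}$, since otherwise $b=gb\lle gtg$. So the solution ends with
$a_0a_1^{\varepsilon_1}\cdots a_k^{\varepsilon_k}$ for some $\varepsilon_j$. By
(3), these literals satisfy all clauses.
\end{proof}

From now on assume (a) and (b). Let $X:=SES$ if $SE$ contains a nonregular
element, and $X:=\{1\}$ otherwise. Define $\bar X$ in the same way from $ES$. On
the ideal $SES$ put
\[
u\equiv v\quad\text{if}\quad xuy=xvy\ \text{ for all }x\in X,\ y\in\bar X.
\]
This is a congruence. Let $C:=SES/{\equiv}$, and let $\Y$ consist of the lists
\[
Y(x,y,b):=\{u\in C\mid xuy=b\}\qquad(x\in X,\ y\in\bar X,\ b\in S).
\]
Identities like the one in the next proof are also used in \cite{STW} to pass to
completely regular semigroups.

\begin{lma}
$C$ is completely regular.
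\end{lma}

\begin{proof}
First we show that
\begin{equation}\label{eq:margin}
xtg\lle gtg\qquad\text{for }x\in X\cup SES,\ t\in S,\ g\in E.
\end{equation}
A group element $u=ug$ satisfies $u=u^\omega gu\lle gu$. If $X=\{1\}$ and $x=1$,
apply this to the regular element $u=tg$. If $x=x'ex''$ with $e\in E$, apply it
to $u=ex''tg$ and use (b).

Let $p=p'gp''\in SES$ with $g\in E$, and put $d:=gpg$. By \eqref{eq:margin} and
its dual, there are $\hat x,\check y\in S^1$ with $xp'g=\hat xgp'g$ and
$gp''y=gp''g\check y$. Thus
\[
xpy=\hat xd\check y\qquad\text{for all }x\in X\cup SES,\ y\in\bar X\cup SES.
\]
Let $\gamma,\delta$ be the elements $\hat x,\check y$ for $x=y=p^\omega$. Then
$w:=p^{\omega+1}=\gamma d\delta$. As $d$ is regular, Lemma~\ref{lma:basic}(c)
gives $w\gj d$. So $d=\gamma'\gamma d=d\delta\delta'$ for some
$\gamma',\delta'\in S^1$, and
$d\delta w^{-1}\gamma d=\gamma'ww^{-1}w\delta'=d$. Therefore
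\[
xp^{\omega+1}y=(xpp^\omega)\,w^{-1}(p^\omega py)
=\hat x\,d\delta w^{-1}\gamma d\,\check y=xpy.\qedhere
\]
\end{proof}

We can now state the problem that replaces $\smp(S)$.
\problem{$\List(\Y)$}{$A\subseteq C^n$ and $Y_1,\dots,Y_n\in\Y$.}{Problem}{Does
$\gen A$ meet $\prod Y_i$?}

\begin{lma}\label{lma:equiv}
If $\List(\Y)$ is in \ptime, so is $\smp(S)$. Moreover $\List(\Y)$ reduces to
$\smp(S)$.
\end{lma}

\begin{proof}
For an instance $A,b$ of $\smp(S)$, test the words of length less than $3N$
directly. Write a longer word as $xuy$, where $x$ has length $N$ if $X=SES$ and
is empty otherwise, and similarly for $y$. The possible $u$ are generated by the
words of lengths $N,\dots,2N-1$, which lie in $(SES)^n$. So each of the
polynomially many pairs $x,y$ gives one instance of $\List(\Y)$.

Conversely take an instance with lists $Y(x(i),y(i),b(i))$, and lift its letters
to $SES$. If $X=SES$, add $x$ as a letter. Choose a nonregular $t=te$ with
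$e\in E$, and add a coordinate with target $t$ in which $x\mapsto t$ and all
other letters have the value $e$. A word in $t,e$ that begins with $e$ lies in
$ESE$. If a word begins with $t$, contains $t$ again, and equals $t$, then $t$ is
regular. So this coordinate says exactly that $x$ occurs once, at the beginning.
Treat $y$ dually.

The solutions now correspond to the words $u$ in the old letters with $xuy=b$.
If a letter was added, we must take care of the empty word $u$. Suppose that
$x_0cy_0\ne x_0y_0$ for some $x_0\in X$, $y_0\in\bar X$, $c\in E$. Then we exclude
it by first adding a coordinate with list $Y(x_0,y_0,x_0cy_0)$ in which all old
letters equal $c$. Otherwise the empty word can be replaced by $a^\omega$ for
any old letter $a$.
\end{proof}

Let $\Y_L$ consist of the nonempty intersections of members of $\Y$ with
$\gl$-classes. Define $\Y_R$ dually.

\begin{lma}\label{lma:families}
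$\Y_L$ is a left family and $\Left(\Y_L)$ reduces to $\List(\Y)$. The dual holds
for $\Y_R$.
\end{lma}

\begin{proof}
The set $\Y$ satisfies \ref{F2}. Indeed, for $Y=Y(x,y,b)$ take $Y^*:=Y(xg,y,b)$
if $X=SES$. If $X=\{1\}$, take $Y^*:=Y(1,y,g^{-1}b)$ and note that
$Y\cap gC\ne\varnothing$ implies $g^\omega b=b$. In the same way $\Y$ satisfies
the dual of \ref{F2}.

Intersecting with an $\gl$-class $L$ gives \ref{F2} for $\Y_L$. Let
$Y\cap L\ne\varnothing$ and $g\in L$. The dual of \ref{F2}, applied to $g^{-1}$,
gives $Y^*\in\Y$ with $(Y\cap L)g\subseteq Y^*$ and $Y^*g^{-1}\subseteq Y$. So
$Y^*\cap L=(Y\cap L)g$, which proves \ref{F1}. In an instance of $\Left(\Y_L)$,
replace the $i$th list by this $Y^*$ for $g:=e(i)^\omega$. Old solutions remain
solutions, and a new solution $u$ gives the old solution $ue^\omega$.
\end{proof}

In $\List(\Y)$ the $\gl$-class of a solution is not given. We find a suitable
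one by means of two properties. Both refer to all $Y\in\Y$ and all idempotents
$l,r\in C$.
\begin{enumerate}[label=(J\arabic*)]
\item\label{J1} For $v,z\in Y\cap lCr$, some element of $Y\cap vC\cap Cz$ is
$\gj$-equivalent to $vz$.
\item\label{J2} There is a fixed word $\tau$ with $\tau(z,e,l,r)\in Y\cap L_e$
whenever $z\in Y\cap lCr$, $e=e^2\in lCr$, $e\jle z$, and
$Y\cap H_e\ne\varnothing$.
\end{enumerate}
If $\bar X=\{1\}$, both hold. Indeed, $xv=xz=b$ implies
$xvz^\omega=xzv^\omega=b$, so we can take $vz^\omega$ in \ref{J1} and $\tau:=ze$.
For the case $X=\bar X=SES$ we need two more reductions.

\begin{lma}\label{lma:twosided}
Let $X=\bar X=SES$. Then $\List(\Y)$ is \np-hard unless the following hold for
all $Y\in\Y$ and all idempotents $l,r$.
\begin{enumerate}
\item There is a fixed word $t(a,b,l,r)$ containing $a$ and $b$ whose value is
in $Y$ for all $a,b\in Y\cap lCr$.
\item If $v,v'\in Y\cap lCr$ and $v\gj v'$, then $Y\cap H_{v'v}\ne\varnothing$.
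\end{enumerate}
If these hold and $\Y_L,\Y_R$ are tame, then \ref{J1} and \ref{J2} hold.
\end{lma}

\begin{proof}
By the definition of $\equiv$, every singleton is an intersection of members of
$\Y$. So we may use singletons as lists.

Suppose (a) fails. Then $C$ is not completely simple, or $a(ba)^\omega$ would
do. So it has idempotents $e\ne f$ with $ef=fe=e$. For each clause of a SAT
instance take a coordinate with list $\{e\}$, in which its literals equal $e$
and the other literals $f$. For each $j$ and each $(Y,l,r,a,b)$ as in (a) take a
coordinate with list $Y$. In it $a_j^0\mapsto a$ and $a_j^1\mapsto b$, literals of
smaller index equal $l$, and those of larger index equal $r$. A satisfying
assignment gives the solution $a_1^{\varepsilon_1}\cdots a_k^{\varepsilon_k}$.
Conversely a solution contains a literal of every clause. It cannot contain both
$a_j^0$ and $a_j^1$, as it would then yield a word $t$.

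Suppose (b) fails for $Y,l,r,v,v'$. Then $R_v\ne R_{v'}$ and $L_v\ne L_{v'}$. So
$f:=(vl)^\omega$ and $f':=(v'vl)^\omega$ are distinct $\gl$-equivalent
idempotents of $lCl$. Likewise $q:=(rv)^\omega$ and $p:=(rvv')^\omega$ are
distinct $\gr$-equivalent idempotents of $rCr$. Use the literals, further letters
$b_j^0,b_j^1$, and these coordinates.
\begin{enumerate}[label=(\arabic*)]
\item For each clause, with list $\{f\}$: its literals $\mapsto f$, other
literals $\mapsto l$, all $b$-letters $\mapsto f'$.
\item For each $j$, with list $\{q\}$: $b_j^0,b_j^1\mapsto q$, $b$-letters of
larger index $\mapsto r$, other letters $\mapsto p$.
\item For each $j,\varepsilon$, with list $Y$:
$a_j^\varepsilon\mapsto(v')^\omega$, $b_j^\varepsilon\mapsto v'$,
$b_j^{1-\varepsilon}\mapsto v$, $b$-letters of larger index $\mapsto r$, other
letters $\mapsto l$.
\end{enumerate}
A satisfying assignment gives the solution
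$a_1^{\varepsilon_1}\cdots a_k^{\varepsilon_k}
b_1^{\varepsilon_1}\cdots b_k^{\varepsilon_k}$. In any solution, by (1), each
clause has a literal before the first $b$-letter. Suppose both $a_j^0$ and
$a_j^1$ occur there. Then both coordinates (3) for $j$ lie in $R_{v'}$. By (2),
one of them lies in $L_v$. This contradicts $Y\cap H_{v'v}=\varnothing$.

Now assume (a), (b), and tameness, and abbreviate $t(a,b,l,r)$ to $t(a,b)$. For
$a,b\in lCr$ we have $t(a,b)\gj ab$, and singleton lists give $t(a,a)=a$. We may
assume that $t$ begins with $ua$, where $u$ is a possibly empty word in $l,r$.
From $t(a,a)=a$ we get $ua\gr a$, so $t(a,b)\in aC$. Dually $t(a,b)$ lies in $Ca$
or $Cb$, according to which variable occurs last. In the second case replace $t$
by $t(t(a,b),a)$. Thus we may assume
\[
t(a,b)\in aC\cap Ca.
\]
Applying (b) to $t(v,z)$ and $t(z,v)$ proves \ref{J1}.

Let $z,e$ be as in \ref{J2} and pick $v\in Y\cap H_e$. Put $h:=z^\omega$ and
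$g:=t(z,v)z^{-1}\in hCh$. The list $Z:=\{u\mid uz\in Y\}$ belongs to $\Y$ and
contains $g$ and $h$. Let $a$ and $b$ occur $\alpha$ and $\beta$ times in $t$.
By (a) with $l=r=h$, the list $Z$ contains $g^\alpha$, $g^\beta$, and
$g^{\alpha+\beta}$. By \eqref{M} for $\Y_L$ it contains $g^\omega$. Since
$t(z,v)\gh t(z,e)$, we obtain
\[
z':=(t(z,e)z^{-1})^\omega z=g^\omega z\in Y\cap lCr,\qquad z'\gj e.
\]
By \ref{J1} for $z'$ and $v$, the list $Y\cap R_{z'}$ meets $Ce$. The dual of
\eqref{Lam} for $\Y_R$ now gives $\tau:=z'(z'e)^\omega\in Y\cap L_e$. This is a
fixed word in $z,e,l,r$.
\end{proof}

\begin{algorithm}
\caption{Decides $\List(\Y)$.}\label{alg:list}
\begin{algorithmic}[1]
\Input $A\subseteq C^n$ and $Y_1,\dots,Y_n\in\Y$.
\Output true if $\gen A$ meets $\prod Y_i$, and false otherwise.
\For{$a,a'\in A$}
\State $l:=a^\omega$, $r:=(a')^\omega$, $B:=A$
\Repeat
\State let $c$ be the product of the letters in $B$
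\State for each $i$ choose a $\gj$-least $v(i)$ in
$\{u\in Y_i\cap l(i)Cr(i)\mid u\jge c(i)\}$\label{line:v}
\State go to the next pair $a,a'$ if one of these sets is empty
\If{some letters of $B$ are not $\jge v$}
\State delete them
\Else
\State compute $x$ by Algorithm~\ref{alg:prefix} for $B$, $l$, and the lists
$Y_i\cap L_{v(i)}$
\State compute $y$ by its dual for $B$, $r$, and the lists $Y_i\cap R_{v(i)}$
\State keep in $B$ only the letters that are $\jge x$ and $\jge y$
\EndIf
\State go to the next pair $a,a'$ if $a$ or $a'$ was deleted
\Until{no letter was deleted}
\State $e:=(xy)^\omega$
\State \Return true if $\gen{B\cup\{e\}}$ meets $\prod(Y_i\cap L_{e(i)})$
\label{line:final}
\EndFor
\State \Return false
\end{algorithmic}
\end{algorithm}

\begin{lma}\label{lma:listalg}
If $\Y_L,\Y_R$ are tame and \ref{J1}, \ref{J2} hold, then
Algorithm~\ref{alg:list} decides $\List(\Y)$ in polynomial time.
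\end{lma}

\begin{proof}
\emph{Correctness.} By \ref{J1}, each nonempty set in line~\ref{line:v} has a
$\gj$-least element. The answer true is correct because $e\in\gen B$. Conversely
let $z$ be a solution with first letter $a$ and last letter $a'$. We show that
no letter of $z$ is deleted. As long as they are all in $B$, we have $v\jle z$.
By \ref{J1}, $z$ is viable for the lists $Y_i\cap L_{v(i)}$. So $x\jle z$ by
Theorem~\ref{thm:tame}, and dually $y\jle z$. Hence the letters of $z$ are kept.

When the repeat loop ends, $x,y,v,c$ are $\gj$-equivalent. By viability,
$\prod Y_i$ meets $R_x\cap L_v$ and $R_v\cap L_y$. Both classes lie in $lC^nr$.
By \ref{J1}, $\prod Y_i$ meets $R_x\cap L_y=H_e$. By \ref{J2},
$\tau(z,e,l,r)\in\gen B$ is a solution in $L_e$. So true is returned.

\emph{Complexity.} For each pair $a,a'$ the repeat loop runs at most $|A|$
times. Line~\ref{line:final} is an instance of $\Left(\Y_L)$. By
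Theorem~\ref{thm:tame} every step takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Perform the following tests in order:
\begin{enumerate}[label=(\arabic*)]
\item conditions (a) and (b) of Lemma~\ref{lma:necessary};
\item tameness of $\Y_L$ and $\Y_R$;
\item if $X=\bar X=SES$, conditions (a) and (b) of Lemma~\ref{lma:twosided}.
\end{enumerate}
They are decidable, since only finitely many operations of a given arity are
induced by words, and these can be listed. If a test fails, then $\smp(S)$ is
\np-hard by Theorem~\ref{thm:wild} and Lemmas~\ref{lma:necessary},
\ref{lma:equiv}, \ref{lma:families}, and~\ref{lma:twosided}. Suppose all tests
succeed. Passing to the dual semigroup if necessary, we have $\bar X=\{1\}$ or
$X=\bar X=SES$. In both cases \ref{J1} and \ref{J2} hold. So $\smp(S)$ is in
\ptime{} by Lemmas~\ref{lma:listalg} and~\ref{lma:equiv}.
\end{proof}

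\begin{proof}[Proof of Theorem~\ref{thm:cr}]
Combine Theorems~\ref{thm:main} and~\ref{thm:npcr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
If $eSe\notin\DS$, then $sts=s$ for some $s,t\in eSe$ where $s$ is not a group
element. Theorem~\ref{thm:steindl}(b) applies. Otherwise all local monoids are
in $\DS$. If $S$ is regular, they are regular and hence completely regular. So
$\smp(S)$ is in \np{} by Theorem~\ref{thm:npcr}. If all subgroups are solvable,
the same follows from Theorem~\ref{thm:npsolv}. Now apply
Theorem~\ref{thm:main}.
\end{proof}

For completely regular $S$ we have $C=S$, and $\Y$ consists of the singletons.
Thus $\smp(S)$ is in \ptime{} if the singletons are tame both as a left and as a
right family, and is \np-complete otherwise. The next example shows an
obstruction that does not occur for bands.

\begin{exm}
Let $S$ be the monoid of maps on $\Z_4$, composed from left to right, generated
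by the translations, the constants, and $a\colon x\mapsto x\bmod2\in\{0,1\}$. It
is completely regular and has $16$ elements. Its subgroups are cyclic, and its
idempotents form a regular band, whose \smp{} is in \ptime{} by \cite{bands}.
The translations $u$ for which $Sau$ contains the constant $0$ form a derived
list of the right family of singletons. This list is $\{0,3\}$, which is not
closed under $x-y+z$. So \eqref{M} fails, and $\smp(S)$ is \np-complete.
\end{exm}

\section{Conclusion and open problems}\label{sec:open}

Assuming $\ptime\ne\np$, the tests in the proof of Theorem~\ref{thm:main}
describe exactly the finite semigroups with tractable \smp. The trichotomy
remains open only if all local monoids of $S$ are in $\DS$, one of them is not
completely regular, and $S$ has a nonsolvable subgroup. For such $S$ the problem
is \np-hard by Theorem~\ref{thm:steindl}(a), but we have not shown that it is in
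\np.

\begin{prb}
Let $G$ be a finite nonabelian simple group. Is the ordered Davenport constant
$D(G^n)$ bounded by a polynomial in $n$?
\end{prb}

By the inequality $D(G)\le D(K)D(G/K)$ and Theorem~\ref{thm:npsolv}, a positive
answer would extend Theorem~\ref{thm:tri} to all finite semigroups.

\end{document}
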